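# Quantization of level repulsion across the many-body localization transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Level statistics near the many-body localization transition (MBLT) is commonly described by a Brownian motion of levels, with white noise and an interaction set by off-diagonal matrix elements. In the mean-field approximation this gives a power-law plasma, semi-Poisson statistics and fractional repulsion exponents. We analyze the same dynamics exactly, for a Hamiltonian with only $L$ random fields. Under explicit regularity and tail conditions we prove that white noise quantizes the interaction: two levels either repel with Dyson's logarithm at $\beta=1$, or do not interact. Any level repulsion then implies that the entire local statistics is Wigner-Dyson. This derives Wigner-Dyson statistics from the eigenstate thermalization ansatz. It also shows that a mean-field interaction is consistent only with Wigner-Dyson or Poisson statistics. Intermediate statistics with level repulsion requires noise that is not white.

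---

*Introduction.* A chaotic many-body system is recognized by two properties. Its levels follow the Wigner-Dyson (WD) statistics of random matrices [1], and the matrix elements of its local operators obey the eigenstate thermalization hypothesis (ETH) [2]. Strong disorder can destroy both, leading to many-body localization and Poisson statistics [3,4]. How far the matrix elements determine the level statistics is a basic question, both in the ergodic phase and at the transition.

The standard tool for this question is Dyson's Brownian motion [5], adapted to the Anderson transition in Ref. [6]. Serbyn and Moore [7] applied it to spin chains, where diagonal matrix elements set the noise and off-diagonal ones set the force. They took the noise to be white, that is, uncorrelated between levels, and replaced the squared off-diagonal elements by their mean $c(\omega)\propto\omega^{-\gamma}$. The outcome was a flow in two stages: a power-law plasma [8] for $\gamma<1$, and semi-Poisson statistics [9] for $\gamma\ge1$. With the same noise, Monthus [10] expressed the repulsion exponent as a ratio of matrix elements and predicted $0<\beta<1$ at the MBLT.

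Later numerical work found deviations from the plasma model [11,12]. Better fits came from Gaussian $\beta$-ensembles [13], short-range plasmas [12,14] and the Pechukas-Yukawa ensemble [15], none of which is derived from the spin Hamiltonian. Proofs of WD statistics now cover random regular graphs [16] and weakly disordered Anderson models [17]. There the number of random parameters is comparable to the number of levels, whereas a spin chain has $L$ parameters for exponentially many levels.

In this paper we remove the mean-field approximation for the force. The step that moves the levels also rotates the eigenstates, and the noise has to remain white under this rotation. We show that this requirement determines the interaction and excludes both stages of the mean-field flow. We then identify the statistics using the loop-equation theorem of Bourgade and Huang [18]. The assumptions and results are stated below, and the proofs are given in the Supplemental Material (SM).

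*Level dynamics without mean field.* Consider
$$H=H_0+\sum_{i=1}^L h_iS_i,\tag{1}$$
with independent $h_i$ uniform in $[-W,W]$. The matrices $H_0$ and $S_i$ are real symmetric, and may be random if they are independent of $h$. We assume that the spectrum is almost surely simple. For the XXZ chain, $S_i=S_i^z$ in a sector of fixed magnetization. All parameters may depend on $L$.

Pick a level uniformly from a range of consecutive bulk levels whose number diverges with $L$, and label it $0$. Define
$$x_n=\frac{E_n-E_0}{\delta},\qquad s_n=x_{n+1}-x_n,\qquad u_{nm}=\frac1\sigma\big(\langle n|S_i|m\rangle\big)_{i=1}^L\in\mathbb R^L,$$
where the eigenstates are real and have random signs. The deterministic scales $\delta$ and $\sigma$ are the level spacing and the size of the relative level velocities. We require $L^3\delta/(\sigma W)\to0$; physically $\delta/\sigma$ is exponentially small in both phases. Everything below also holds if the vectors $u_{nm}$ are projected on a fixed subspace of $\mathbb R^L$.

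The force and the noise are governed by
$$c_{nm}=|u_{nm}|^2,\qquad D_{nm}=|u_{nn}-u_{mm}|^2\qquad(n\ne m).$$
In terms of the diagonal correlator $d_{nm}=u_{nn}\cdot u_{mm}$ of Ref. [7], $D_{nm}=d_{nn}+d_{mm}-2d_{nm}$.

For a finite, symmetric, traceless matrix $A$, put $u[A]=\sum A_{nm}u_{nm}$. We call the scalar products $u[A]\cdot u[B]$ *overlaps*. Let $\nabla_a=(\delta/\sigma)\,a\cdot\partial_h$. Perturbation theory gives the exact equations of level dynamics [19],
$$\nabla_a(x_n-x_m)=a\cdot(u_{nn}-u_{mm}),\qquad \nabla_a u[A]=M[A]\,a,\tag{2}$$
$$M[A]=2\sum_{n,m}A_{nm}\sum_{k\ne n}\frac{u_{km}u_{nk}^{T}}{x_n-x_k}.\tag{3}$$

We consider any sequence $L\to\infty$ along which the spacings and overlaps converge in joint distribution, and make three assumptions.

**(A1) Regularity.** The quantity $\limsup_L\langle c_{nm}^2+D_{nm}^2\rangle$ is bounded uniformly in $n\ne m$. In the limit the spacings are positive. The number $\mathcal N(y)$ of levels in $(0,y]$ obeys $\langle|\mathcal N(y)-y|^p\rangle\le C_p(1+y)^{\theta p}$ for some $0<\theta<1$ and all $p$. Poisson statistics satisfies this with $\theta=1/2$, so no spectral rigidity is assumed.

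**(A2) White noise.** In the limit, $D_{nm}=4\kappa$ for all $n\neq m$. The number $\kappa>0$ may vary between samples. This includes the form $d_{nm}\propto\delta_{nm}$ used in Refs. [7,10].

**(A3) Remote levels.** Let $A$ be supported on the labels $|n|\le N$, and let $R_K[A]$ be the part of Eq. (3) with $|k|>K$. Let $\mathbf 1_{N,\eta}$ indicate that $\eta<s_j<1/\eta$ for $-N-1\le j\le N$. For all such $A$, $N$ and $\eta>0$,
$$\lim_{K\to\infty}\limsup_{L}\Big\langle \mathbf 1_{N,\eta}\big(\|R_K[A]\|+|\mathrm{tr}\,R_K[A]|\big)\Big\rangle=0 .\tag{4}$$
In words, remote levels may only shift a group of levels as a whole. In addition, the limit satisfies
$$\Big\langle\sum_{k\ne0}\frac{\tau_{0k}}{1+|x_k|}\Big\rangle<\infty .\tag{5}$$
Here $\tau_{nk}\le c_{nk}$ is the squared length of the projection of $u_{nk}$ on the closed span of the velocity differences $u_{ll}-u_{mm}$.

Assumption (A3) covers two physical situations. The first is a decaying spectral function, in the sense that for each $n$
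$$\lim_{K\to\infty}\limsup_L\Big\langle\sum_{|k|>K}\frac{c_{nk}}{|x_n-x_k|}\Big\rangle=0 .\tag{6}$$
This is the convergence of $\int^\infty c(\omega)\,d\omega/\omega$, which the power law of Ref. [7] gives for every $\gamma>0$. Equation (6) implies (A3), see SM. The second situation is the ETH, discussed below.

*Exact interaction between levels.* The assumptions allow the $c_{nm}$ to fluctuate and prescribe no relation between them and $\kappa$. Nevertheless, they fix the interaction.

**Result 1.** *Under (A1)–(A3) the following hold almost surely in the limit.*

1. *The vectors $u_{nm}$, $n<m$, are orthogonal to each other and to all velocity differences.*
2. *The ratios $\beta_{nm}=c_{nm}/\kappa$ equal $0$ or $1$. The levels split into sectors, with $\beta_{nm}=1$ inside a sector and $\beta_{nm}=0$ between sectors.*
3. *Take any finite block of consecutive levels. Given the overlaps, the other levels and the center of mass of the block, its positions have the density*
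$$P\propto\prod_{n<m}|x_n-x_m|^{\beta_{nm}},\tag{7}$$
*with the infinite product regularized as in Eq. (S6).*

Equation (7) is the formula of Ref. [10], where the exponents were free. Their quantization arises as follows. White noise means that the levels can be moved along straight lines, with no relative acceleration. In second-order perturbation theory, any coupling across a cut in the spectrum pushes the two sides apart. The perturbations that produce straight-line motion must therefore be diagonal in the eigenbasis. This step is an analog, for an infinite spectrum, of the Motzkin-Taussky theorem on matrix pencils with linear eigenvalues [20].

It follows that levels can be moved without changing any $c_{nm}$, so $c_{nm}$ cannot be a nontrivial function of the level separation. Moreover, the orthogonality of diagonal and off-diagonal elements must survive a step along $u_{nm}$, which mixes $|n\rangle$ and $|m\rangle$. This gives
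$$c_{nm}^2=\kappa\,c_{nm}.\tag{8}$$

*Consequences for spectral statistics.* Result 1 leaves no room for partial level repulsion.

**Result 2.** *Assume (A1)–(A3).*

1. *Suppose that the limit has any level repulsion, $\liminf_{\eta\to0}\mathrm{Prob}(s_0<\eta)/\eta=0$. Then the limiting levels form the $\mathrm{Sine}_1$ process, the bulk limit of the Gaussian orthogonal ensemble (GOE). The same conclusion holds if $c_{01}>0$ almost surely.*
2. *Suppose that in the limit $c_{nm}=c(|x_n-x_m|)$ for a deterministic measurable function $c$. Then all $c_{nm}$ equal one constant. The levels form the $\mathrm{Sine}_1$ process if this constant is positive, and the Poisson process if it is zero.*

The power-law plasma, the semi-Poisson family, the Gaussian ensembles with $0<\beta<1$ and the Pechukas-Yukawa ensemble all have $P(s)\to0$ as $s\to0$, and all differ from the GOE. By the first part, none of them can arise under (A1)–(A3).

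The second part solves the mean-field model of Ref. [7]. With a decaying $c(\omega)$, its only consistent limit is $c\equiv0$ with Poisson statistics. Allowing the $c_{nm}$ to fluctuate does not restore either stage of the flow. Indeed, Eq. (6) excludes a single sector, and therefore excludes level repulsion.

*The ergodic phase.* Suppose that $L'\to\infty$ retained components of $u_{nm}$ obey the ETH ansatz,
$$u^i_{nm}=\mu_i\delta_{nm}+L'^{-1/2}f(x_n-x_m)\,r^i_{nm}.\tag{9}$$
Here $f>0$ is bounded and slowly varying, and the $r^i_{nm}=r^i_{mn}$ are treated, as usual, as independent centered Gaussian variables. The microcanonical values $\mu_i$ cancel in all differences. The law of large numbers gives (A2), $\tau_{nk}=0$ and $c_{01}>0$. The terms of $R_K[A]$ with different $k$ are independent, and their means cancel to leading order because $\mathrm{tr}A=0$. Hence the average in Eq. (4) is of order $(\sum_{|k|>K}x_k^{-2})^{1/2}\sim K^{-1/2}$.

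Given (A1), the ansatz (9) thus implies the full WD statistics by Result 2. Equation (8) also forces the ratio $2$ between diagonal and off-diagonal variances, which was previously explained by assuming rotational invariance [21]. Independent GOE matrices $H_0,S_i$ of dimension $2^L$ realize this case, so the assumptions are not empty. In a chain, a few slow hydrodynamic modes are expected to spoil the averaging over sites. This is why we allow a projection of the $u_{nm}$, for instance on short wavelengths.

*Discussion and open questions.* The results apply to any sequence $W=W_L$, including one that follows the finite-size crossover. Suppose that the statistics along such a sequence stays intermediate, with $P(s)\to0$ at small $s$, and that (A1) and (A3) hold. Then (A2) fails: the relative velocities $D_{nm}$ keep differing between nearby pairs of levels in one sample. This can be tested by exact diagonalization. It also constrains the relative weight of the $\delta$-function part of $d_{nm}$, which Ref. [7] left open. In such a regime the remaining part of $d_{nm}$, fluctuations included, cannot become negligible. The finite-size fits of Refs. [7,12–15] are not in conflict with this, but a white-noise Brownian motion cannot explain them in the limit of large $L$.

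Several questions remain open. We have not proved (A1)–(A3) for the XXZ chain at any disorder; in the ergodic phase this would require proving a form of the ETH. When several sectors coexist, Result 1 fixes the interaction but not the order in which the sectors interlace. Finally, we have not classified noise that is not white, which is where any critical statistics with level repulsion must be sought. The geometric picture of Dyson's motion as a Riemannian submersion [22] may help here, since (A2) says that the induced metric on the levels is Euclidean up to a scale.

In summary, the noise and the interaction in the many-body Brownian motion cannot be chosen independently. Dyson's noise admits only Dyson's interaction, and any level repulsion then implies WD statistics.

---

## Supplemental Material

We first derive a Ward identity for the limit $L\to\infty$ and use it to prove Result 1. In the second part we identify the level statistics and prove Result 2.

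### Derivation of the interaction from the level dynamics

#### Decaying spectral function

On the event $\mathbf 1_{N,\eta}=1$, the distances $|x_n-x_k|$ and $|x_m-x_k|$ are comparable for $|n|,|m|\le N<|k|$. Also $2|u_{km}||u_{nk}|\le c_{mk}+c_{nk}$. The trace norm of $R_K[A]$ is therefore at most
$$C\sum_{|n|\le N}\sum_{|k|>K}\frac{c_{nk}}{|x_n-x_k|},$$
so Eq. (6) implies Eq. (4). Equation (5) follows from $\tau_{0k}\le c_{0k}$, (A1) and Fatou's lemma.

#### Ward identity

The limiting overlaps form a positive semidefinite array, so we may represent the $u[A]$ by vectors in a Hilbert space. The limiting law is invariant under shifts of the labels. In Eq. (3) the terms with $k=m$ combine into differences $u_{mm}-u_{nn}$, so only spacings and overlaps occur below.

A *test function of order $N$* is a $C^1$ function $G$ of the spacings $s_{-N-1},\dots,s_N\in(0,\infty)$ and of the overlaps of the vectors $u_{nm}$ ($n\ne m$) and $u_{nn}-u_{00}$ with $|n|,|m|\le N$. It has compact support in all these variables. We claim that in the limit, for $a=u[A]$ with $A$ supported on $|n|\le N$,
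$$\big\langle\nabla_aG+G\,\mathrm{tr}M[A]\big\rangle=0 .\tag{S1}$$
Here $\nabla_aG$ is computed from Eq. (2), and sums over $k$ are limits of sums over $|k|\le K$.

At finite $L$, fix $H_0$, the $S_i$ and the number of the reference level. On the support of $G$ the levels $|n|\le N$ are isolated. Hence $Ga$, averaged over the signs of the eigenstates, is a bounded Lipschitz vector field in $h$. Multiply it by
$$\chi(h)=\prod_i\min\{1,\;L^2(1-|h_i|/W)\},$$
which vanishes on the boundary of the cube of fields. The divergence of the product integrates to zero. The term containing the derivative of $\chi$ is $O(L^{5/2}\delta/\sigma W)$ and tends to zero. Also $\mathrm{Prob}(\chi\ne1)\le1/L$.

Split the remaining terms at $|k|=K$. The part with $|k|\le K$ is a continuous function of finitely many spacings and overlaps. It is bounded by a constant plus a finite linear combination of the $c_{nm}$ and $D_{nm}$. By (A1) it is uniformly integrable, so its mean converges as $L\to\infty$. The part with $|k|>K$ is controlled by Eq. (4), because the vectors that multiply $R_K$ are bounded on the support of $G$. Equation (4) and Fatou's lemma also show that the limiting series converge in mean on this support. Letting $K\to\infty$ proves Eq. (S1).

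Equation (S1) gives a *differentiation rule*: if a polynomial $Y$ in the overlaps vanishes almost surely, so does $\nabla_aY$. Indeed, applying Eq. (S1) to $GY$ gives $\langle G\nabla_aY\rangle=0$. Take $G=G_0G'$, where $G_0$ is fixed so that $G_0\nabla_aY$ is integrable, and $G'$ runs over test functions of all higher orders. These generate all the variables, so $G_0\nabla_aY=0$ for every such $G_0$.

#### Velocities are orthogonal to off-diagonal elements

In this subsection $A,B,C$ are diagonal and traceless. Polarization of (A2) gives
$$u[B]\cdot u[C]=2\kappa\,\mathrm{tr}BC,\qquad \kappa=D_{01}/4 .\tag{S2}$$
Define
$$\Gamma(C;A,B)=u[B]\cdot M[C]u[A]=2\sum_nC_{nn}\sum_{k\ne n}\frac{(u[A]\cdot u_{nk})(u[B]\cdot u_{nk})}{x_n-x_k},$$
which is symmetric in $A$ and $B$. Differentiating Eq. (S2) along $u[A]$ gives
$$\Gamma(C;A,B)+\Gamma(B;A,C)=2\rho_A\,\mathrm{tr}BC,\qquad\rho_A=\nabla_{u[A]}\kappa .$$
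Add the same identity with $A\leftrightarrow B$ and subtract the one with $A\leftrightarrow C$, as for Christoffel symbols:
$$\Gamma(C;A,B)=\rho_A\,\mathrm{tr}BC+\rho_B\,\mathrm{tr}AC-\rho_C\,\mathrm{tr}AB .\tag{S3}$$

Let $a_l=u[A_l]=u_{l+1,l+1}-u_{ll}$ and $V^l_{nk}=a_l\cdot u_{nk}$. By Eq. (S2), the Gram matrix of the $a_l$ is tridiagonal with entries $4\kappa$ and $-2\kappa$. Its norm is at most $8\kappa$, so
$$\sum_l(V^l_{nk})^2\le8\kappa\,\tau_{nk}.\tag{S4}$$
By Eq. (5), $\sum_l|\Gamma(C;A_l,A_l)|$ is then finite almost surely. For large $l$, Eq. (S3) gives $\Gamma(C;A_l,A_l)=-2\rho_C$. Hence $\rho_C=0$ for all $C$, and $\Gamma\equiv0$. Writing $V=V^0$, we conclude that
$$\sum_{k\ne n}\frac{V_{nk}^2}{x_n-x_k}\quad\text{is independent of }n .\tag{S5}$$

Shift invariance and Eqs. (S4) and (5) give
$$\Big\langle\frac1\kappa\sum_{n\ne k}\frac{V_{nk}^2}{1+|x_n-x_k|}\Big\rangle=\Big\langle\frac1\kappa\sum_{k\neq0}\sum_l\frac{(V^l_{0k})^2}{1+|x_k|}\Big\rangle<\infty .$$
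Therefore the force across the $j$th spacing,
$$J_j=\sum_{n\le j<k}\frac{V_{nk}^2}{x_k-x_n}\le\Big(1+\frac1{s_j}\Big)\sum_{n\le j<k}\frac{V_{nk}^2}{1+x_k-x_n},$$
is finite, and the last sum tends to zero as $j\to\infty$.

The difference $J_{j-1}-J_j$ is the sum in Eq. (S5) at $n=j$, so $J_j$ is affine in $j$. It is nonnegative on all of $\mathbb Z$, and hence constant. The spacings are stationary and positive, so $\limsup_js_j>0$ almost surely. The constant must therefore be zero, and every $V_{nk}$ vanishes. By shift invariance, all $u_{nk}$ with $n\ne k$ are orthogonal to all velocity differences.

#### Conditional distribution of a block

Let $A$ be diagonal and traceless, and $a=u[A]$. The orthogonality just proved gives $M[B]a=0$ for all $B$. Thus $\nabla_a$ leaves every overlap fixed. On the positions it acts as $2\kappa\,\partial_A$, where $\partial_A=\sum_nA_{nn}\partial/\partial x_n$.

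Let $\Lambda$ be a block of consecutive labels with center of mass $\bar x$, and put $y_n=x_n-\bar x$. Let $\mathcal F$ be generated by all overlaps and by the $y_k$ with $k\notin\Lambda$. Given $\mathcal F$, the ordered positions $(y_n)_{n\in\Lambda}$ range over an open convex polytope $\Omega$ in the hyperplane $\sum_\Lambda y_n=0$. For $A$ supported in $\Lambda$,
$$\mathrm{tr}M[A]=2\kappa\sum_nA_{nn}\sum_{k\ne n}\frac{\beta_{nk}}{y_n-y_k}=2\kappa\,\partial_A\ln w,$$
$$w=\prod_{\substack{n<k\\ n,k\in\Lambda}}|y_n-y_k|^{\beta_{nk}}\ \prod_{n\in\Lambda}e^{\lambda_ny_n}\prod_{k\notin\Lambda}\Big[\Big(1-\frac{y_n}{y_k}\Big)e^{y_n/y_k}\Big]^{\beta_{nk}}.\tag{S6}$$
Here $\lambda_n-\lambda_m=-\sum_{k\notin\Lambda}(\beta_{nk}-\beta_{mk})/y_k$, and a common shift of the $\lambda_n$ is irrelevant.

By (A1) and the ergodic theorem, $x_k/k\to1$ and $\sum_{k\notin\Lambda}\beta_{nk}/y_k^2<\infty$ almost surely. The product therefore converges to a smooth positive function on $\Omega$. The series for $\lambda_n-\lambda_m$ converges in probability because the series for $\mathrm{tr}M[A]$ does, and its sum is $\mathcal F$-measurable.

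In Eq. (S1) take $G=G_0G_1$. Here $G_0$ is a compactly supported function of the spacings that touch $\Lambda$, and $G_1$ depends only on the variables generating $\mathcal F$. Since $\nabla_aG_1=0$, the conditional law $\pi$ satisfies
$$\int\partial_A(G_0w)\,w^{-1}d\pi=0 .$$
This holds almost surely for a countable dense set of $G_0$, and hence for all of them. So the measure $w^{-1}\pi$ has vanishing derivatives on $\Omega$, and $\pi\propto w\,dy$. This proves part 3 of Result 1. In particular, $\pi$ is equivalent to Lebesgue measure on $\Omega$.

#### Quantization and sectors

Fix $n\neq j$ and a diagonal traceless $C$. Differentiate the identity $u_{nj}\cdot u[C]=0$ along $b=u_{nj}$. In $\nabla_bu_{nj}$, only the term $c_{nj}(u_{jj}-u_{nn})/(x_n-x_j)$ has a component along $u[C]$. Using Eq. (S2), we obtain
$$2\sum_lC_{ll}\sum_{k\ne l}\frac{(u_{nj}\cdot u_{lk})^2}{x_l-x_k}=2\kappa\,c_{nj}\,\frac{C_{nn}-C_{jj}}{x_n-x_j}.$$
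Equivalently,
$$\sum_lC_{ll}\sum_{k\ne l}\frac{g_{lk}}{x_l-x_k}=0,\qquad g_{lk}=(u_{nj}\cdot u_{lk})^2-\kappa c_{nj}\mathbf 1_{\{l,k\}=\{n,j\}} .\tag{S7}$$

Given $l\ne p$, choose two further labels $m,q$ and a block $\Lambda$ containing all four. Take $C_{ll}=1$, $C_{mm}=-1$ and all other entries zero. Pass to a sequence of cutoffs $K$ along which Eq. (S7) converges almost surely. The coefficients $g$ are $\mathcal F$-measurable, so Eq. (S7) holds with fixed coefficients at almost every point of $\Omega$.

On a line $(x_p+t,\,x_q-t)$, only four terms depend on $t$:
$$\frac{g_{lp}}{x_l-x_p-t}+\frac{g_{lq}}{x_l-x_q+t}-\frac{g_{mp}}{x_m-x_p-t}-\frac{g_{mq}}{x_m-x_q+t}.$$
On almost every such line this rational function is constant, and its first pole is distinct from the other three. Hence $g_{lp}=0$. For $\{l,p\}\ne\{n,j\}$ this completes part 1 of Result 1. For $\{l,p\}=\{n,j\}$ it is Eq. (8).

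Finally, take distinct $p,q,m$ and differentiate $u_{pm}\cdot u_{qm}=0$ along $u_{pq}$. By orthogonality only two terms survive, and they give
$$\frac{c_{pq}\,(c_{qm}-c_{pm})}{x_p-x_q}=0 .$$
So $\beta_{pq}=\beta_{qm}=1$ implies $\beta_{pm}=1$. The levels thus split into sectors, which completes the proof of Result 1.

### Identification of the level statistics

#### Reduction to a uniform exponent

Take $\Lambda=\{0,1\}$, so that $\Omega$ is an interval $0<s_0<s_{\max}$. If $\beta_{01}=0$, the weight $w$ has a positive limit as $s_0\to0$. Then $\mathrm{Prob}(s_0<\eta\,|\,\mathcal F)/\eta$ has a positive limit too. By Fatou's lemma, level repulsion forces $\beta_{01}=1$ almost surely. The condition $c_{01}>0$ forces the same. Shift invariance and transitivity then give $\beta_{nm}\equiv1$.

Now suppose $c_{nm}=c(|x_n-x_m|)$, and take $\Lambda=\{n,\dots,m\}$. The block can be contracted to its center within $\Omega$. So, given $\mathcal F$, the law of $x_m-x_n$ is equivalent to Lebesgue measure on an interval $(0,\omega_{\max})$, while $c_{nm}$ is fixed. Thus $c(\omega)=c_{nm}$ almost everywhere on this interval. Any two such intervals overlap, so all $c_{nm}$ equal one deterministic constant.

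It remains to treat the cases $\beta_{nm}\equiv\beta$ with $\beta=0$ or $1$.

#### Force balance

We pass from the levels seen from a typical level to the translation-invariant process $\xi=\sum_n\delta_{y_n}$ of unit density, defined by
$$\mathbb E\,\Phi(\xi)=\Big\langle\int_0^{s_0}\Phi(\{x_n-t\})\,dt\Big\rangle .$$
Write $\xi(f)=\sum f(y_n)$, $\nu=\xi-dy$ and $Q(y)=\int_0^yd\nu$. Assumption (A1) gives all moments of $s_0$. Hölder's inequality then gives $\|Q(y)\|_p\le C_p(1+|y|)^\theta$.

For fixed $t$, the requirement that exactly the levels $1,\dots,n$ lie in an interval $(t,t+T)$ only restricts $\Omega$ to a subset. Equation (S6) therefore carries over to $\xi$. Given the points outside an interval, and the number and the sum of those inside, the inside points have the logarithmic weight with exponent $\beta$.

For $f\in C_c^\infty$ define
$$\mathcal D_f=\sum_nf(y_n)\,\partial_{y_n},\qquad \mathcal A(f)=\xi(f')+\beta\sum_nf(y_n)\ \mathrm{p.v.}\!\sum_{k\ne n}\frac1{y_n-y_k}.$$
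Let $f[y,y']=\frac{f(y)-f(y')}{y-y'}$ and $\tilde f(y)=\mathrm{p.v.}\!\int\frac{f(y')}{y'-y}dy'$. Symmetrizing the double sum and substituting $\xi=dy+\nu$ gives
$$\mathcal A(f)=\Big(1-\frac\beta2\Big)\nu(f')+\frac\beta2\iint f[y,y']\,\nu(dy)\nu(dy')+\beta\,\nu(\tilde f).\tag{S8}$$

After integration by parts against $Q$, Eq. (S8) defines $\mathcal A(g)$ for every smooth $g$ with $|g^{(j)}(y)|\le C(1+|y|)^{-1-j}$, $j\le3$. Such functions satisfy
$$|\partial_y\partial_{y'}g[y,y']|\le\frac{C}{(1+|y|)^2(1+|y'|)^2},\qquad|\tilde g'(y)|\le\frac{C\ln(2+|y|)}{(1+|y|)^2}.$$
For the first bound, differentiate directly if $|y-y'|\ge(1+\max(|y|,|y'|))/4$, and use Taylor's formula otherwise. The second bound uses $\int g'=0$. Rescaling and inserting the bound on $Q$, we get for $\ell\ge1$
$$\|\mathcal A(g(\cdot/\ell))\|_p\le C_p\,\ell^{\theta}.\tag{S9}$$

Let $\Phi$ be a smooth function of finitely many $\xi(g)$, $g\in C_c^\infty$, with polynomially bounded derivatives. Let $\varphi=\varphi_1(\cdot/\ell)$, where $\varphi_1\in C_c^\infty$ and $\int\varphi_1=1$. The vector field
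$$v_n=\Phi\,[\xi(\varphi)f(y_n)-\xi(f)\varphi(y_n)]$$
preserves the sum of the points. It does not move points near the ends of a sufficiently large interval. Integration by parts in the conditional density therefore gives
$$\mathbb E\big[\mathcal D_f(\Phi\,\xi(\varphi))+\Phi\,\xi(\varphi)\mathcal A(f)\big]=\mathbb E\big[\mathcal D_\varphi(\Phi\,\xi(f))+\Phi\,\xi(f)\mathcal A(\varphi)\big].$$
By Eq. (S9), the right side is $O(\ell^\theta)$. On the left, $\xi(\varphi)/\ell\to1$ in every $L^p$. Dividing by $\ell$ and letting $\ell\to\infty$ yields
$$\mathbb E\big[\mathcal D_f\Phi+\Phi\,\mathcal A(f)\big]=0 .\tag{S10}$$

#### Poisson statistics

Let $\beta=0$ and $\Phi=e^{-\xi(g)}$ with $g\ge0$. Put $m(dy)=\mathbb E[\Phi\,\xi(dy)]$. Equation (S10) reads $\int(f'-fg')\,dm=0$, so $m=\mathrm{const}\cdot e^{-g}dy$. Testing against $\varphi/\ell$ and letting $\ell\to\infty$ identifies the constant as $\mathbb E\Phi$. Replacing $g$ by $tg$, we find
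$$\frac{d}{dt}\ln\mathbb E\,e^{-t\xi(g)}=-\int ge^{-tg}dy .$$
Hence $\mathbb E\,e^{-\xi(g)}=\exp[-\int(1-e^{-g})dy]$, and $\xi$ is the Poisson process.

#### Wigner-Dyson statistics

Let $\beta=1$ and $f_z(y)=1/(y-z)$ with $\pm\mathrm{Im}\,z>0$. Define
$$\mathfrak s(z)=\mathrm{p.v.}\,\xi(f_z)=\nu(f_z)\pm i\pi .$$
This function has finite moments of all orders by the bound on $Q$.

Cut $f_z$ off with a smooth even function at $|y|\sim\ell$. The discarded part has the form $\ell^{-1}g(y/\ell)$, with $g$ uniformly in the class used for Eq. (S9). It changes $\mathcal A$ and $\mathfrak s$ by $O(\ell^{\theta-1})$ in every $L^p$. Equation (S10) therefore extends to $f=f_z$ and $\Phi=\prod_j\mathfrak s(w_j)$.

We have $f_z[y,y']=-f_z(y)f_z(y')$ and $\tilde f_z=\mp i\pi f_z$. It follows that
$$\mathcal A(f_z)=-\tfrac12\big[\mathfrak s'(z)+\mathfrak s(z)^2+\pi^2\big],\qquad\mathcal D_{f_z}\mathfrak s(w)=-\partial_w\frac{\mathfrak s(z)-\mathfrak s(w)}{z-w}.$$
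After rescaling the density to $1/\pi$, Eq. (S10) becomes
$$\mathbb E\Big[\big(\mathfrak s'(z)+\mathfrak s(z)^2+1\big)\prod_j\mathfrak s(w_j)\Big]+2\sum_j\mathbb E\Big[\partial_{w_j}\frac{\mathfrak s(z)-\mathfrak s(w_j)}{z-w_j}\prod_{l\ne j}\mathfrak s(w_l)\Big]=0 .\tag{S11}$$

We now use Theorem 1.5 of Bourgade and Huang [18] at $\beta=1$. It concerns a random Nevanlinna function whose representing measure is a locally finite counting measure, and whose values have finite moments of all orders. If this function obeys Eq. (S11) for all nonreal $z$ and every finite list of nonreal $w_j$, then its poles form the $\mathrm{Sine}_1$ process of density $1/\pi$. Our function $\mathfrak s$ meets these conditions, which completes the proof of Result 2.
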